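# Logarithmic good reduction without hyperbolicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stix proved that a hyperbolic curve over a trait has a proper log smooth model if and only if its first cohomology is tame. We prove a criterion for all smooth curves other than conics, over log regular bases of any dimension, and show that conics must be excluded. We also prove a criterion for torsors under semi-abelian varieties of any dimension and any reduction type. In both cases exactly one condition must be added to tameness.

## 1. Results

Log structures are fine and saturated (fs), in the étale topology. The *interior* of a log scheme is the open set where its log structure is trivial. A discrete valuation ring (DVR) carries its standard log structure.

Let $S$ be a noetherian log regular scheme with interior $U$. A *log smooth model* of a $U$-scheme $V$ is a log smooth $S$-scheme of finite type with interior $V$. Such a model is log regular, hence normal, and $V$ determines its log structure [K2]. *Projective* means proper with a relatively ample line bundle.

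A *boundary point* is a generic point $v$ of $S\setminus U$. We write $R_v$ for the completed strict henselization of $\mathcal O_{S,v}$ and $K_v$ for its fraction field. A Galois module or étale cover is *tame* if the wild inertia group of every $K_v$ acts trivially on it.

### Previous results

* Building on Saito [Sa1], Stix [St, Theorem 1.2] treated curves of negative Euler characteristic over an excellent strictly henselian DVR with perfect residue field. Such a curve has a proper log smooth model if and only if $H^1(-,\mathbb F_\ell)$ is tame.
* Saito [Sa2] treated hyperbolic curves over log regular bases, under a mild auxiliary assumption.
* Over a DVR with perfect residue field, genus one was settled by Mitsui–Smeets [MS] and Lodh [Lo]. Here tameness is not sufficient. Gabber–Lodh [GL] treat curves over arbitrary DVRs; see also Nagamachi [Nag].
* Bellardini–Smeets [BS] proved that tame abelian varieties over a complete discretely valued field have projective log smooth models. They observed that this fails for torsors. Gabber–Lodh [GL] gave a criterion for torsors under abelian varieties *with good reduction*.

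To my knowledge, two cases were open: genus one over bases of dimension at least two, and torsors under abelian varieties of dimension at least two with bad reduction. We settle both.

### The additional condition

Let $R$ be a complete DVR with fraction field $K$, uniformizer $\pi$ and separably closed residue field $k$ of characteristic $p$. Let $A/K$ be an abelian variety with Néron model $\mathcal A$. Given a power $m$ of $p$ and an $R$-homomorphism $\varphi:\mu_m\to\mathcal A$, let $\kappa(\varphi)$ be the image of $\pi$ under
$$K^\times/K^{\times m}=H^1_{\rm fppf}(K,\mu_m)\xrightarrow{\ \varphi\ }H^1(K,A).$$

**Definition.** An $A$-torsor is *Kummer* if the $p$-primary part of its class is $\kappa(\varphi)$ for some $\varphi$. If $p=0$, every torsor is Kummer.

### New results

**Theorem A.** *Let $S$ be a connected, separated, excellent log regular scheme, and let $\ell$ be a prime invertible on $S$. Let $X\to U$ be a smooth proper curve with geometrically connected fibres of genus $g$. Let $D\subset X$ be finite étale of degree $r$ over $U$, and put $V=X\setminus D$. If $(g,r)\ne(0,0)$, the following are equivalent.*

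* *(a) $V$ has a projective log smooth model over $S$.*
* *(b) The generic fibre $V_\eta$ has a proper log smooth model over $\mathcal O_{S,v}$ for every boundary point $v$.*
* *(c) $H^1(V_{\bar\eta},\mathbb F_\ell)$ is tame and, if $(g,r)=(1,0)$, every $X_{K_v}$ is a Kummer torsor under its Jacobian.*

*For $(g,r)=(0,0)$, condition (b) does not imply that a proper log smooth model over $S$ exists.*

The equivalence in Stix's theorem is the case where $S$ is a trait and $2g-2+r>0$. The hyperbolic case of Theorem A is in substance Saito's, and I do not claim it as new. The main new case is genus one, where multiplicities divisible by the residue characteristic can be unavoidable.

**Theorem B.** *Let $R$ be a complete DVR with arbitrary residue field and fraction field $K$, and let $\ell$ be a prime invertible in $R$. Let $J/K$ be an extension of an abelian variety $A$ by a torus. Let $V$ be a $J$-torsor and $X$ the induced $A$-torsor. The following are equivalent.*

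* *(a) $V$ has a projective log smooth model.*
* *(b) $V$ has a proper log smooth model.*
* *(c) $J[\ell]$ is tame, and $V$ has a log smooth model with nonempty special fibre.*
* *(d) $J[\ell]$ is tame, and $X$ is Kummer over the completed strict henselization of $K$.*

**Theorem C.** *Let $R$ be complete with separably closed residue field $k$ of characteristic $p>0$, and suppose $A[\ell]$ is tame. Let $f$ be the $p$-rank of the abelian part of $\mathcal A^0_{\bar k}$. The $A$-torsors with a proper log smooth model form a subgroup of $H^1(K,A)$. It contains every class of order prime to $p$, and its $p$-primary part is isomorphic to $(\mathbb Q_p/\mathbb Z_p)^f$.*

For an elliptic curve, $f>0$ forces good reduction, in agreement with [MS]. In higher dimension it does not. For example, a semistable abelian surface with toric rank one and ordinary abelian part has log smooth torsors of every $p$-power period.

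The use of Gabber's modification theorem together with Mumford models follows [BS]. Quotients by possibly infinitesimal groups of roots of unity also appear in [GL], and related extension results for linearly reductive torsors are in [Me].

## 2. Results used

In (F1), (F2), (F4) and (F5), $S$ is separated, excellent and log regular.

**(F1) Log purity** ([Mo]; [Il, 7.6]). The normalization of $S$ in a tame finite étale cover of $U$ is Kummer étale over $S$. In the Galois case, stabilizers of geometric points have order prime to the residue characteristic.

**(F2) Resolution** ([Ni]; [ILO, VIII, §3.4]). There is a projective log étale modification of $S$ that has regular source and is an isomorphism over $U$. It can be chosen equivariant for a given finite group action.

**(F3) Tameness** ([Nak]; [Il, §8]). If $V$ has a proper log smooth model over a henselian DVR in which $\ell$ is invertible, then $H^*(V_{\bar K},\mathbb F_\ell)$ is tame.

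**(F4) Stable curves.** A smooth hyperbolic curve with rational marked points and semistable Jacobian has stable reduction ([DM]; see [Nag] for imperfect residue fields). A smooth pointed hyperbolic curve over $U$ with stable reduction at all boundary points extends uniquely to a stable curve over $S$ [Mo]. A pointed nodal curve over $S$ that is smooth over $U$ is log smooth [ILO, X, 3.2.3].

**(F5) Gabber's theorem** ([ILO, X, Theorem 1.1], with the construction in Exposé VIII). Let a finite group $\Gamma$ act over $S$ on a projective log smooth $S$-scheme $Y$. Suppose that it acts freely on the interior $Y^\circ$, and that stabilizers of geometric points have order prime to the residue characteristic. Then there is an equivariant projective modification $Y'\to Y$, an isomorphism over $Y^\circ$, such that $Y'/\Gamma$ is a log smooth model of $Y^\circ/\Gamma$.

**(F6) Flat purity** ([MB]; [ČS, Theorem 1.1.1]). On a regular scheme, torsors under a finite flat commutative group scheme extend uniquely across closed subsets of codimension at least two.

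**(F7) Mumford models.** Let $A$ have split semistable reduction over a complete DVR, with semi-abelian model $G$. Write $0\to T\to\widetilde G\to B\to0$ for its Raynaud extension and $A^{\rm an}=\widetilde G^{\rm an}/\Pi$ for its uniformization [BL]. A locally finite $\Pi$-periodic decomposition $\Sigma$ of $X_*(T)_{\mathbb R}$ into rational polytopes defines a toric scheme $T_\Sigma$.

A *Mumford model* is a projective model $\mathcal P$ of $A$ whose formal completion is the étale quotient
$$(\widetilde G\times^T T_\Sigma)^\wedge/\Pi,$$
compatibly with the uniformization. Mumford models are log smooth. They exist, and can be chosen Galois equivariant if $A$ is obtained by base change along a finite Galois extension ([Kü, Theorem 3.5]; [BS, Theorem 2.2 and its proof]).

The formal group $\widehat G$ acts on $\widehat{\mathcal P}$ and its log structure. By Grothendieck's existence theorem, any homomorphism $\mu_m\to G$ therefore defines an action on the log scheme $\mathcal P$, and $\operatorname{Lie}G$ acts by log derivations. These generate all log derivations over the base, because they do so on the toric bundle $\widetilde G\times^TT_\Sigma$.

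**Lemma 2.1.** *Let $U'\to U$ be a tame Galois cover with group $\Gamma$, and let $S'$ be the normalization of $S$ in $U'$. If $V_{U'}$ has a $\Gamma$-equivariant projective log smooth model over $S'$, then $V$ has a projective log smooth model over $S$.*

*Proof.* By (F1), the given model is log smooth over $S$ and satisfies the hypotheses of (F5). ∎

**Lemma 2.2.** *Let $S$ be excellent and log regular, let $\mathcal V\to S$ be proper, and let $V\subset\mathcal V$ be open. If $\mathcal V$ becomes a log smooth model of $V$ over every completed strict henselization of $S$, then it is one over $S$.*

*Proof.* Let $O$ be a strict henselization of $S$. By Popescu's theorem, $\widehat O$ is a filtered colimit of smooth $O$-algebras. Each has a point over the residue field of $O$, hence a section.

A log smooth structure with interior $V$ is given by finitely many charts and étale maps. It therefore descends to one of these algebras, then to $O$ by the section, and then to an étale neighbourhood. The resulting log structures glue because $V$ determines them. ∎

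Normalization commutes with these base changes, since they are regular morphisms.

We use two further standard facts. First, a pro-$p$ group with $p\neq\ell$ that acts trivially on a finite free $\mathbb Z_\ell$-module modulo $\ell$ acts trivially on it. Second, an abelian variety whose $\ell^2$-torsion is rational is semistable (Raynaud's criterion). Thus, if $A[\ell]$ is tame, $A$ becomes semistable over a tame extension.

An *$n$-covering* of an $A$-torsor $X$ is a morphism $\psi:X\to A$ with $\psi(x+a)=\psi(x)+na$. It is finite, and it exists if $n[X]=0$.

## 3. Kummer torsors

In this section $R$ is complete with separably closed residue field $k$ of characteristic $p>0$, and $m$ denotes a power of $p$. Put
$$R_m=R[s]/(s^m-\pi),\qquad S_m=\operatorname{Spec}R_m,\qquad K_m=\operatorname{Frac}R_m.$$
The group $\mu_m$ acts by scaling $s$. We have $[X]=\kappa(\varphi)$ if and only if there is a morphism $x:\operatorname{Spec}K_m\to X$ satisfying
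$$x(\zeta\sigma)=x(\sigma)+\varphi(\zeta)\tag{1}$$
on scheme-valued points.

Since $H^1(R,\mathcal A)=0$, every $\varphi$ kills the classes of units. Hence $\kappa$ is independent of $\pi$. It is a homomorphism on
$$\Phi(\mathcal A)=\varinjlim_m\operatorname{Hom}(\mu_m,\mathcal A),$$
where the transition maps come from the power maps $\mu_{pm}\to\mu_m$. The scheme $\underline{\operatorname{Hom}}(\mu_m,\mathcal A)$ is étale over $R$ by rigidity [SGA3, IX, §3]. Therefore $\Phi(\mathcal A)=\Phi(\mathcal A_k)=\Phi(\mathcal A_{\bar k})$.

**Lemma 3.1.** *Kummer torsors remain Kummer under every extension of such DVRs. A torsor that becomes Kummer over a finite tame extension $L/K$ is Kummer.*

*Proof.* For an extension $L/K$ of ramification index $e$, the base change map of Néron models gives
$$\operatorname{res}\kappa(\varphi)=e\,\kappa_L(\varphi).\tag{2}$$
This proves the first assertion.

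Let $L/K$ be tame with group $\Gamma$, and let $\mathcal A'$ be the Néron model of $A_L$. Edixhoven's theorem [Ed] states that $\mathcal A=(\operatorname{Res}_{R_L/R}\mathcal A')^\Gamma$. Hence $\Phi(\mathcal A)=\Phi(\mathcal A')^\Gamma$.

Suppose $c$ is $p$-primary and $\operatorname{res}c=\kappa_L(\varphi)$. The map $\kappa_L$ is $\Gamma$-equivariant, so we may replace $\varphi$ by its $\Gamma$-average. Restriction is injective on $p$-primary classes, so (2) gives $c=\kappa(\varphi/e)$. ∎

**Proposition 3.2.** *Suppose $A[\ell]$ is tame. Let $N$ be the largest smooth connected affine subgroup of $\mathcal A_{\bar k}$. Then $\ker\kappa=\Phi(N)$ and $\operatorname{im}\kappa\cong(\mathbb Q_p/\mathbb Z_p)^f$.*

*Proof.* First let $A$ be semistable, so that $N=T_{\bar k}$ in the notation of (F7). If $\varphi$ factors through $T$, extend it to a cocharacter $\lambda$. The image of $\lambda(s)$ in $A(K_m)$ satisfies (1), so $\kappa(\varphi)=0$.

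Conversely, suppose $x\in A(K_m)$ satisfies (1). It extends to an equivariant map from $S_m$ to a Mumford model. The image of the closed point is fixed by $\mu_{m,k}$. This group is infinitesimal, so it also fixes a point above it in the étale cover $(\widetilde G\times^TT_\Sigma)_k$. Projecting to $B_k$ shows that $\varphi_k$ factors through $T_k$.

In general, choose a tame extension $L$ over which $A$ is semistable, with toric part $T'\subset\mathcal A'_k$. By (2), $\kappa(\varphi)=0$ if and only if $\varphi_k$ lands in the preimage $N'$ of $T'$ in $\mathcal A_k$.

The preimage of $T'$ in $\operatorname{Res}_{(R_L/\pi)/k}\mathcal A'$ is smooth and affine. Its group of $\Gamma$-invariants is $N'$, which is therefore smooth and affine too. Since $N'_{\bar k}$ contains $N$, its identity component is $N$. This proves $\ker\kappa=\Phi(N)$.

Finally, commutative extensions of $\mu_m$ by tori or smooth connected unipotent groups split over $\bar k$. Hence
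$$\Phi(\mathcal A)/\Phi(N)=\Phi(\mathcal A^0_{\bar k}/N)\cong(\mathbb Q_p/\mathbb Z_p)^f.\qquad∎$$

The next result gives necessity in Theorems A and B. It needs no properness.

**Proposition 3.3.** *Suppose $A[\ell]$ is tame. Let $h:V\to X$ be a $K$-morphism to an $A$-torsor. If $V$ has a log smooth model $\mathcal V$ with nonempty special fibre, then $X$ is Kummer.*

*Proof.* By Lemma 3.1 we may make a tame base change. We may thus assume that $A$ has a semi-abelian model $G$, and that some component of $\mathcal V_k$ has multiplicity $m$, a power of $p$.

Shrink $\mathcal V$ around the generic point of this component, so that one function $t$ generates the log structure and $\pi=ut^m$ for a unit $u$. The fs fibre product $Y=\mathcal V\times_R S_m$ is
$$Y=\operatorname{Spec}\mathcal O_{\mathcal V}[w]/(w^m-u),\qquad s=tw.$$
The projection $\rho:Y\to S_m$ is strict and log smooth, hence smooth. It is equivariant for the action of $\mu_m$ on $w$.

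Since $k$ is separably closed, $\rho$ has a section $y$. Delete the connected components of the special fibre that do not meet $y$. The remaining open set is $\mu_m$-stable, because $\mu_{m,k}$ is infinitesimal.

Regard $h$ as an invariant map $Y_K\to X$. Put
$$x=h\circ y\in X(K_m),\qquad e=h-x\circ\rho:Y_K\to A.$$
The map $e$ extends to a map from $Y$ to the Néron model of $A_{K_m}$. It vanishes on $y$, so it lands in the identity component. By semistability, that component is $G_{R_m}$ [BLR, §7.4]. Consequently the cocycle
$$c(\zeta,\sigma)=x(\zeta\sigma)-x(\sigma)=-e(\zeta\,y(\sigma))$$
extends to a cocycle $c:\mu_m\times S_m\to G$.

The closed point of $S_m$ is fixed, so the restriction of $c$ to it is a homomorphism $\mu_{m,k}\to G_k$. Lift this to $\varphi:\mu_m\to G$. Then $c-\varphi$ vanishes modulo $s$.

A cocycle that vanishes modulo $s^i$, with $i\geq1$, defines modulo $s^{i+1}$ a class in
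$$H^1\bigl(\mu_{m,k},\ \operatorname{Lie}G_k\otimes(s^i)/(s^{i+1})\bigr).$$
This group is zero, since $\mu_m$ is linearly reductive. As $G$ is smooth, we can therefore subtract the coboundary of some $b_i\in G(R_m)$, with $b_i\equiv0\pmod{s^i}$, and make the cocycle vanish modulo $s^{i+1}$.

By completeness, $c-\varphi$ is the coboundary of $b=\sum b_i$. The point $x-b$ satisfies (1). ∎

## 4. Quotients by diagonalizable groups

Let $S=\operatorname{Spec}O$ be log regular and strictly henselian, with residue characteristic $p\ge0$. Choose a chart by the monoid $P=\overline M$ of its closed point. Let $P\subset P'$ be a Kummer extension of sharp fs monoids. Put
$$O'=O\otimes_{\mathbb Z[P]}\mathbb Z[P'],\quad S'=\operatorname{Spec}O',\quad\Lambda=P'^{\rm gp}/P^{\rm gp},\quad H=\operatorname{Spec}O[\Lambda].$$

The scheme $S'$ is local, with the same dimension and the same closed stratum as $S$. It is therefore log regular. The group $H$ acts on $S'$ with quotient $S$. Write $H=H_p\times H'$ for its decomposition into $p$-part and prime-to-$p$ part; if $p=0$, then $H_p=1$.

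The following lemma allows $p$ to divide the order of $H$. It is a relative analogue of results on toroidal quotients [AT]. Its proof is an equivariant version of Kato's construction of charts [K1, 3.13].

**Lemma 4.1.** *Let $Y\to S'$ be proper and log smooth. Let $H$ act compatibly on the scheme $Y$, preserving its interior $Y^\circ$, and suppose $Y$ is covered by stable affine opens. Assume:*

* *(i) At every geometric point $y$ of the closed fibre, $H_p$ preserves the ideal $a\,\mathcal O^{\rm sh}_{Y,y}$ for every $a\in M_{Y,y}$.*
* *(ii) The log derivations of $Y/S'$ are generated by $H$-invariant global ones.*

*Then $Y/H$ is a proper log smooth model of $Y^\circ/H$ over $S$.*

*Proof.* The quotient is proper, so it suffices to work at the image of a geometric point $y$ of the closed fibre. Put
$$C=\mathcal O^{\rm sh}_{Y,y},\qquad M=M_{Y,y},\qquad \Omega=\Omega^{1,\log}_{Y/S'}\otimes k(y).$$
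Let $H'_y$ be the stabilizer of $y$ in $H'$, and let $\Lambda_y$ be the character group of $H_p\times H'_y$. Then $C$ is $\Lambda_y$-graded. Its degree zero part $C_0$ is the strict henselization of $Y/H$ at the image of $y$.

*Step 1: homogeneous units are divisible by integers prime to $p$.* The group $H'_y$ acts trivially on the residue field. Hence every homogeneous unit has a $p$-power in $C_0^\times$. The group $C_0^\times$ is divisible by integers prime to $p$, and the claim follows.

*Step 2: every class in $\overline M$ has a homogeneous representative.* By (ii), $H'_y$ acts trivially on $\Omega$. It therefore acts trivially on the target of the residue surjection
$$\Omega\twoheadrightarrow(\overline M^{\rm gp}/P'^{\rm gp})\otimes k(y).\tag{3}$$
It also fixes the image of $P'$ in $\overline M$. Since its order is prime to $p$, it acts trivially on $\overline M^{\rm gp}\otimes k(y)$, and hence on $\overline M^{\rm gp}$.

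Together with (i), this shows that every ideal $aC$ with $a\in M$ is homogeneous. A homogeneous principal ideal of a local ring has a homogeneous generator.

*Step 3: $\Omega$ is spanned by the elements $d\log a$ with $a\in M$ homogeneous.* By Step 2, it suffices to express $db$ in this way for homogeneous $b\in C$.

Suppose first that no unit has the degree of $b$. Then $\partial b$ is a nonunit for every invariant derivation $\partial$, so $db=0$ in $\Omega$ by (ii).

Otherwise $b=wb_0$, with $w$ a homogeneous unit and $b_0\in C_0$. One of $b_0$ and $1+b_0$ is a unit. So $b$ is a homogeneous unit or a difference of two homogeneous units.

*Step 4: a homogeneous étale chart.* Choose homogeneous $a_1,\dots,a_d\in M$ such that the $d\log a_i$ form a basis of $\Omega$. They define a homomorphism
$$L=P'^{\rm gp}\oplus\mathbb Z^d\to M^{\rm gp}.$$
By (3), the cokernel of $L\to\overline M^{\rm gp}$ is finite of order prime to $p$. Write it as $\bigoplus_j\mathbb Z/n_j$.

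By Steps 1 and 2, its generators lift to homogeneous elements $b_j\in M^{\rm gp}$ such that $b_j^{n_j}$ is the image of some $l_j\in L$. Adjoin to $L$ elements $e_j$ with $n_je_j=l_j$, and send $e_j$ to $b_j$. This gives an overgroup $L'\supset L$ of index prime to $p$. It maps to homogeneous elements of $M^{\rm gp}$ and surjects onto $\overline M^{\rm gp}$.

Let $Q\subset L'$ be the preimage of $M$. It is a chart near $y$ [K1, 2.10], with $Q^{\rm gp}=L'$. Consider the induced map from an étale neighbourhood of $y$ to
$$\operatorname{Spec}\bigl(O'\otimes_{\mathbb Z[P']}\mathbb Z[Q]\bigr)=\operatorname{Spec}\bigl(O\otimes_{\mathbb Z[P]}\mathbb Z[Q]\bigr).$$
It is a strict map between log smooth $S'$-schemes, and it is an isomorphism on log differentials at $y$. It is therefore étale at $y$ [K1, 3.8 and 3.12]. Thus $C$ is a strict henselization of $O\otimes_{\mathbb Z[P]}\mathbb Z[Q]$, compatibly with the gradings.

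*Step 5: invariants.* Put $L_0=\ker(\deg:L'\to\Lambda_y)$ and $Q_0=Q\cap L_0$. Taking degree zero shows that $C_0$ is a strict henselization of $O\otimes_{\mathbb Z[P]}\mathbb Z[Q_0]$. There is an exact sequence
$$0\to\ker(\Lambda\to\Lambda_y)\to L_0/P^{\rm gp}\to L'/P'^{\rm gp}.$$
Neither outer group has $p$-torsion, so the middle group has none. Kato's criterion [K1, 3.5] now gives log smoothness over $S$. Every element of $Q$ has a multiple in $Q_0$, so the interior is $Y^\circ/H$. ∎

## 5. Torsors under tori

**Proposition 5.1.** *Let $S$ be connected, separated, excellent and log regular. Let $V$ be a torsor under a $U$-torus that is split by a tame Galois cover $U'\to U$. Then $V$ has a projective log smooth model.*

*Proof.* Let $\Gamma$ be the Galois group. By (F1) and (F2), let $j:U'\hookrightarrow S''$ be an equivariant regular resolution of the normalization of $S$ in $U'$. Write
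$$V_{U'}=\operatorname{Spec}\bigoplus_{\chi\in\Xi}L_\chi,$$
where $\Xi$ is the character lattice and the $L_\chi$ are line bundles.

Line bundles on $U'$ extend to $S''$. We can therefore choose a finite $\Gamma$-stable family of invertible extensions $\mathcal L_i\subset j_*L_{\chi_i}$ that includes $\mathcal O_{S''}$, and whose characters $\chi_i$ generate $\Xi$ as a monoid. This family defines an immersion $V_{U'}\to\mathbb P(\bigoplus\mathcal L_i)$. Let $\mathcal V$ be the normalization of the closure. It is projective and equivariant.

Étale locally on $S''$, choose a chart $P$ and trivialize the torsor over the interior. Then $\mathcal L_i$ is generated by a monomial $a_i\in P^{\rm gp}\oplus\Xi$. Let $Q_i$ be the saturated monoid generated by $P$ and all the $a_j/a_i$. Its group is $P^{\rm gp}\oplus\Xi$.

The scheme $\operatorname{Spec}(\mathcal O_{S''}\otimes_{\mathbb Z[P]}\mathbb Z[Q_i])$ is log smooth, hence normal, and its interior is $V_{U'}$. It is finite over the $i$-th affine chart of the closure, so it is the normalization of that chart. Thus $\mathcal V$ is log smooth. Lemma 2.1 finishes the proof. ∎

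## 6. Proofs of Theorems B and C

**Lemma 6.1.** *Let $\mathcal P$ be a Mumford model of $A$, let $a_0\in A(K)$, and let $n\ge1$. The normalization $\mathcal P'$ of $\mathcal P$ along $a\mapsto na+a_0$ is a Mumford model.*

*Proof.* Lift $a_0$ to $\tilde a\in\widetilde G(K)=\widetilde G(R)+T(K)$. Let $\Sigma'$ be the preimage of $\Sigma$ under $\nu\mapsto n\nu+\operatorname{val}(\tilde a)$. The map $g\mapsto ng+\tilde a$ extends to a finite map of normal toric bundles
$$\widetilde G\times^TT_{\Sigma'}\to\widetilde G\times^TT_\Sigma.$$

Pull back $\widehat{\mathcal P}'$ along the étale cover $(\widetilde G\times^TT_\Sigma)^\wedge\to\widehat{\mathcal P}$. The result is finite over this cover, and it is normal by excellence. Its generic fibre consists of copies of $\widetilde G^{\rm an}$ indexed by $\Pi/n\Pi$. The group $\Pi$ permutes them transitively, and one of them maps by $g\mapsto ng+\tilde a$.

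By uniqueness of normalization, the corresponding formal component is $(\widetilde G\times^TT_{\Sigma'})^\wedge$. Its stabilizer $n\Pi\cong\Pi$ acts on it by the period translations. Hence $\widehat{\mathcal P}'=(\widetilde G\times^TT_{\Sigma'})^\wedge/\Pi$. ∎

**Proof of Theorem B.** The implication (a)⇒(b) is trivial. Since $H^1(V_{\bar K},\mathbb F_\ell)=J[\ell]^\vee$, (F3) gives (b)⇒(c). Proposition 3.3 gives (c)⇒(d).

Assume (d). We first construct a model of $X$. Choose a finite tame Galois extension $L/K$ over which $A$ is split semistable and the prime-to-$p$ part of $[X]$ vanishes. The second requirement can be met because wild inertia is a pro-$p$ group.

Let $K'$ be the completed strict henselization of $L$. Over $K'$ we have $[X]=\kappa(\varphi)$ for some $\varphi:\mu_m\to G$; take $m=1$ if $p=0$. Choose an $n$-covering $\psi:X\to A$ over $K$ with $m\mid n$.

Let $\mathcal P$ be a Galois-equivariant Mumford model of $A_L$. Let $\mathcal X$ be its normalization in $X_L$ along $\psi$. It is projective and equivariant. We claim that it is log smooth. By Lemma 2.2, we may check this over the valuation ring $R'$ of $K'$.

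Choose $x$ satisfying (1). Since $n\varphi=0$, the map $\psi\circ x$ is invariant, so it is a point $a_0\in A(K')$. The morphism
$$A\times\operatorname{Spec}K'_m\to X,\qquad(a,\sigma)\mapsto a+x(\sigma)$$
is the quotient by the action $\zeta(a,\sigma)=(a-\varphi(\zeta),\zeta\sigma)$. Its composite with $\psi$ is $(a,\sigma)\mapsto na+a_0$.

Take $\mathcal P'$ as in Lemma 6.1 and form the fs fibre product $Y=\mathcal P'\times_{R'}S_m$. The action extends to the log scheme $Y$ by (F7). We check the hypotheses of Lemma 4.1.

* Condition (i) holds because $\mu_m$ is connected and acts on the log structure, hence acts trivially on the stalks of $\overline M_Y$ along the closed fibre.
* Condition (ii) holds because the derivations in $\operatorname{Lie}G$ commute with the action.

Thus $Y/\mu_m$ is a log smooth model of $X_{K'}$. It is normal and finite over $\mathcal P_{R'}$, so it equals $\mathcal X_{R'}$. This proves the claim.

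Lemma 2.1 now gives a projective log smooth model $\mathcal X_0$ of $X$ over $R$. The map $V\to X$ is a torsor under the toric part of $J$, which splits over a tame extension of $K$. Proposition 5.1, applied over the base $\mathcal X_0$, gives (a). ∎

**Theorem C** follows from Theorem B and Proposition 3.2. ∎

**Corollary 6.2.** *If a smooth proper geometrically connected variety over a complete discretely valued field has a proper log smooth model, then so does its Albanese torsor.*

*Proof.* The group $H^1(-,\mathbb F_\ell)$ of the Albanese torsor injects into that of the variety, so it is tame by (F3). Apply Proposition 3.3 and Theorem B. ∎

## 7. Proof of the equivalence in Theorem A

The implication (a)⇒(b) is base change. The implication (b)⇒(c) follows from (F3) and Proposition 3.3.

Assume (c). Wild inertia acts trivially on $H^1(V_{\bar\eta},\mathbb Z_\ell)$. This module is an extension of $\ker(\mathbb Z_\ell^{D_{\bar\eta}}\to\mathbb Z_\ell)(-1)$ by $H^1(X_{\bar\eta},\mathbb Z_\ell)$. Hence both $D$ and $\operatorname{Jac}(X)[\ell^2]$ are tame.

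Let $U_1\to U$ be a tame Galois cover splitting them, with group $\Gamma$. Let $S_1$ be the normalization of $S$ in $U_1$.

### 7.1. The cases other than $(1,0)$

If $2g-2+r>0$, then (F4) extends the curve to a stable curve over $S_1$. This extension is projective and log smooth, and it is equivariant by uniqueness. Apply Lemma 2.1.

If $(g,r)=(0,2)$, then $V$ is a torsor under a torus split by $D$. Apply Proposition 5.1.

If $(g,r)=(0,1)$, use (F2) to assume that $S$ is regular, with boundary divisor $\Delta$. The pair $(X,D)$ is the projective bundle with section associated with an extension
$$0\to\mathcal O_U\to\mathcal E\to\mathcal N\to0,$$
where $\mathcal N$ is invertible. Extend $\mathcal N$ to $S$. We have
$$H^1(U,\mathcal N^{-1})=\varinjlim_i H^1(S,\mathcal N^{-1}(i\Delta)).$$
So the sequence extends to $S$ after replacing $\mathcal N$ by some $\mathcal N(-i\Delta)$. The resulting projective bundle with its section is the required model.

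### 7.2. Genus one over a simplicial base

Call a log scheme *simplicial* if each stalk of $\overline M$ has a Kummer embedding into a free monoid.

**Proposition 7.1.** *Let $S$ be excellent, log regular and simplicial. Let $W\to S$ be a stable one-pointed curve of genus one, with $E=W_U$ smooth. Let $X$ be an $E$-torsor that is Kummer at every boundary point, and let $\psi:X\to E$ be an $n$-covering. Then the normalization of $W$ in $X$ is a log smooth model of $X$.*

*Proof.* By Lemmas 2.2 and 3.1, we may assume that $S=\operatorname{Spec}O$ is complete and strictly local. Use the notation of §4, choosing $P'$ to be free and to contain $\frac1N P$, where $N=(n^2)!$. Then $S'$ is regular. Let $U'$ be its interior, and let $G$ be the smooth locus of $W$.

*Step 1: a finite flat model of $E[n]$.* If $W$ is smooth, put $W'=W_{S'}$.

Otherwise $W$ is a Tate curve [DR, VII], with parameter $q$. Since $q$ is invertible on $U$, we have $q=\varepsilon b^n$ with $\varepsilon\in O^\times$, $b\in P'$ and $b^n\in P$. Let $W'/S'$ be the Tate curve with the same parameter and with $n$-gons as singular fibres. Formally, it is the quotient by $z\mapsto qz$ of the chain with charts
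$$u_iv_i=b,\qquad u_i=z/b^i,\qquad v_i=b^{i+1}/z.$$

In both cases $W'$ is a generalized elliptic curve extending $E_{U'}$, with identity component $G_{S'}$. The group $F=(W')^{\rm sm}[n]$ is finite flat [DR, II.1], and it acts on $W'$.

Multiplication by $n$ extends to a finite $F$-invariant map $W'\to W_{S'}$. In the Tate case this map is $z\mapsto z^n$.

The natural action of $H$ on $E_{U'}$ extends to $W'$. In the Tate case, give $z$ degree zero. The displayed charts are then homogeneous, and the formal action algebraizes. The action preserves $F$, which is the flat closure of $E[n]_{U'}$.

*Step 2: extension in codimension one.* Let $Z=\psi^{-1}(0)$. It is an $E[n]$-torsor, and $X=Z\times^{E[n]}E$.

Fix a boundary point $v$ of $S$, with residue characteristic $p_v$, and choose a uniformizer $\pi\in P$ at $v$. Put $S'_v=S'\times_S\operatorname{Spec}R_v$. This scheme is regular.

Call a class in $H^1(K_v,E[n])$ *extendable* if its pullback extends to an $H$-equivariant $F$-torsor on $S'_v$. The extendable classes form a subgroup. It contains the following three kinds of classes.

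1. *Classes of order prime to $p_v$.* Since $E$ is semistable, such a class comes from a tame étale torsor of degree at most $n^2$. It splits over $K_v(\pi^{1/e})$ for some $e\mid N$ prime to $p_v$. Its pullback is therefore trivial, with $H$ acting through a cocycle on the constant group $\mu_e$. The values of this cocycle extend to sections of $F$, since $F$ is finite and $S'_v$ is normal.

2. *Images of $H^1(K_v,\mu_m)$ under $R_v$-homomorphisms $\mu_m\to G$ with $m\mid n$.* The torsor $z^m=u\pi^j$, with $u$ a unit, extends equivariantly as $(z/\pi^{j/m})^m=u$. Push this extension out to $F$.

3. *The image of the connecting map from $E(K_v)$.* If the reduction at $v$ is good, these classes come from $W[n]$-torsors over $R_v$. If it is multiplicative, Tate uniformization shows that they come from $\mu_n\subset G$, and case 2 applies.

Write the $p_v$-primary part of $[X]$ as $\kappa(\varphi)$. By Proposition 3.2, we may take $\varphi=0$ in the multiplicative case. In the good case $\kappa$ is injective, so $n\varphi=0$. In either case we may take $\varphi$ to be defined on $\mu_m$ with $m\mid n$.

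The exact sequence
$$E(K_v)\to H^1(K_v,E[n])\to H^1(K_v,E)$$
now shows that $[Z]$ is a sum of classes of the three kinds. Hence it is extendable.

*Step 3: extension over $S'$.* Over a normal base, a generic isomorphism of $F$-torsors extends uniquely, because the scheme of isomorphisms is finite. The extensions in Step 2 are therefore unique. Lattices descend along completion, and uniqueness gives descent along strict henselization. So $Z_{U'}$ extends over every codimension one point of $S'$. By (F6), it extends to an $F$-torsor $\mathcal Z$ over $S'$.

The $O'$-module $\mathcal O(\mathcal Z)\subset\mathcal O(Z_{U'})$ is finite free. By Step 2, the homogeneous components of each of its elements belong to it at all height one primes. They therefore belong to it. Hence $H$ acts on $\mathcal Z$.

*Step 4: the quotient.* Put $Y=\mathcal Z\times^F W'$. This is a scheme finite over $W_{S'}$, with an action of $H$, and $Y_{U'}=X_{U'}$. It becomes isomorphic to $W'$ over the faithfully flat cover $\mathcal Z\to S'$. It is therefore a nodal curve, and it is log smooth by (F4).

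A generator of $\operatorname{Lie}G$ acts on $W'$ and commutes with $F$. It thus defines an $H$-invariant vector field on $Y$. This field generates the log tangent sheaf $\omega_{Y/S'}^{-1}$, as one checks fppf locally on $W'$; in the Tate case it is a unit multiple of $z\,d/dz$. This gives condition (ii) of Lemma 4.1.

The monoids $\overline M_{Y,y}$ are generated by $P'$ and, at a node, by the two branch coordinates $u$ and $v$. The unordered pair of ideals $(u),(v)$ is intrinsic to a nodal curve and compatible with base change [FK]. The connected group $H_p$ therefore preserves each ideal. This gives condition (i).

By Lemma 4.1, $Y/H$ is a log smooth model of $X$. It is normal and finite over $W$, so it is the stated normalization. ∎

### 7.3. Genus one in general

Return to Theorem A with $(g,r)=(1,0)$, and put $E=\operatorname{Jac}(X)$. The scheme $X$ is regular. So the closure of a closed point of $X_\eta$ is a Cartier divisor $\Theta$, of some relative degree $n>0$. The map $x\mapsto[nx-\Theta]$ is an $n$-covering over $U$.

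By (F4), $E_{U_1}$ extends to an equivariant stable curve $W$ over $S_1$. Let $S_2\to S_1$ be an equivariant resolution as in (F2). We must check that $X$ is Kummer at every boundary point $w$ of $S_2$, including the exceptional ones.

The map $\operatorname{Spec}R_w\to S_1$ lifts to an étale neighbourhood $S_0$ with a sharp chart $P$. The valuation of $R_w$ defines a point of the cone $\sigma=\operatorname{Hom}(P,\mathbb R_{\ge0})$. By Carathéodory's theorem, this point lies in a simplicial cone $\tau$ spanned by extremal rays of $\sigma$. Thus the map lifts to
$$S_\tau=S_0\otimes_{\mathbb Z[P]}\mathbb Z[\tau^\vee\cap P^{\rm gp}].$$

This scheme is simplicial and log étale over $S_0$. Each of its boundary points lies in the chart $S_\rho$ of a ray $\rho$ of $\tau$. Since $\rho$ is a face of $\sigma$, that chart is open in $S_0$. By Lemma 3.1, $X$ is therefore Kummer at all boundary points of $S_\tau$.

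Proposition 7.1 gives a proper log smooth model over $S_\tau$. Its fs pullback is a proper log smooth model of $X_{K_w}$ over $R_w$. Proposition 3.3 shows that $X_{K_w}$ is Kummer.

Now apply Proposition 7.1 over the regular scheme $S_2$. The normalization of $W_{S_2}$ in $X_{U_1}$ is projective, log smooth and $\Gamma$-equivariant. Lemma 2.1 gives (a). ∎

## 8. Conics must be excluded

Let $O=\mathbb C[x,y,t]_{(x,y,t)}$, with maximal ideal $\mathfrak m$. Give $S=\operatorname{Spec}O$ the boundary $\Delta=\{t=0\}$, with generic point $v$.

**Construction.** Let $\mathbb A$ be the quaternion algebra $(1+x,1+y)$ over $O$. Over $k(v)=\mathbb C(x,y)$ it is a division algebra, since its residue along $1+x=0$ is nontrivial.

Fix an isomorphism $\mathbb A\otimes\widehat O\cong M_2(\widehat O)$. Choose $\alpha,\beta\in\mathbb A$ such that
$$(\alpha\mid\beta)\equiv\begin{pmatrix}1&0&0&0\\0&x&y&t\end{pmatrix}\pmod{\mathfrak m^2}.$$
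Let $N$ be the kernel of the map $\mathbb A^2\to\mathbb A$ given by $(a,b)\mapsto\alpha a+\beta b$. Put $\mathbb B=\operatorname{End}_{\mathbb A}(N)$. This is a reflexive $O$-algebra.

By Morita equivalence, $\mathbb B\otimes\widehat O=\operatorname{End}(\mathcal F)$, where $\mathcal F$ is the syzygy module of a regular system of parameters. The module $\mathcal F$ is reflexive of rank two and locally free off the closed point, but it is not free.

Thus $\mathbb B$ defines a smooth conic $X^+$ over the punctured spectrum. Its fibre at $v$ has no rational point, because $\mathbb B$ is Brauer equivalent to $\mathbb A$ there. The conic $X=X^+_U$ has good reduction at $v$, so it satisfies (b).

**There is no proper log smooth model.** Suppose $X$ has one. After adjoining a suitable root $t'$ of $t$, its fs base change is integral and saturated [Ts]. It is then a nodal curve $Y$ of genus zero [FK], whose nodes have local equations $u_1u_2=t'^e$.

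Adjoin a further square root and subdivide each node at its midpoint. Every node now joins an old component to a new one. In particular, every $k(v)$-rational node has rational branches. We keep the names $Y$, $X^+$, $t'$, $\Delta$ and $v$ after these changes; the field $k(v)$ is unchanged.

Let $\xi$ be the generic point of $X^+_v$. The valuation ring at $\xi$ has a centre on $Y_v$. If this centre were a closed point, it would be $k(v)$-rational, since $k(v)$ is algebraically closed in $k(\xi)$.

A rational smooth point or a split node lifts to a point of $X$ over a totally ramified extension of the completion at $v$. Specializing that point on $X^+$ would give a rational point of $X^+_v$, which is impossible. Hence $\xi$ is the generic point of a component of $Y_\Delta$.

Pass to $O^*=\mathbb C[[x,y,t']]$. Every node of the closed fibre persists along $\Delta$. The components of $Y_\Delta$ are therefore projective lines over $\Delta$, one for each component of the closed fibre.

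Choose three disjoint sections of the smooth locus of $Y$ through the component belonging to $\xi$. Stabilization gives a map $Y\to\mathbb P^1_{O^*}$ that is an isomorphism over the interior and at $\xi$.

Over the DVR at the generic point of $\Delta$, the smooth conics $\mathbb P^1$ and $X^+$ now agree in codimension one. They are isomorphic, since each is the Proj of its anticanonical ring. Thus the reflexive algebras $\mathbb B\otimes O^*$ and $M_2(O^*)$ agree in codimension one, and hence are isomorphic.

It follows that $\mathcal F\otimes O^*$ is a direct sum of two reflexive modules of rank one. As $O^*$ is regular, this module is free. By faithful flatness $\mathcal F$ is free, a contradiction. This completes the proof of Theorem A. ∎
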